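\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FA}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
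\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\title{Stable Ulrich bundles on hypersurfaces of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every nonsingular hypersurface carries an Ulrich bundle, but outside low degree little is known about the ranks of the stable ones. We determine these ranks, with finitely many exceptions, on a very general complex hypersurface of any dimension $N\geq 2$ and any degree $d\geq 3$. A sufficiently large integer is the rank of a stable Ulrich bundle if and only if it is the rank of a class in the Grothendieck group with the right Hilbert polynomial. In particular, a general surface of degree $d$ in $\PP^3$ has stable Ulrich bundles of every large rank $r$ with $r(d-1)$ even. If the prime factors of $d$ all exceed $N$, every large rank occurs.
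\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $E$ on a nonsingular projective variety of dimension $N$ is \emph{Ulrich} if $H^*(E(-j))=0$ for $1\leq j\leq N$. Such bundles give determinantal formulas for equations and for Chow forms \cite{ES}. They need not exist \cite{An}, but on a hypersurface they always do, by work of Backelin, Herzog and Ulrich \cite{BH}, \cite{HUB}. For a general form of degree $d$, that construction produces a bundle whose rank is a large power of $d$, and it gives no information on stability.

Casanellas and Hartshorne \cite{CH} constructed stable Ulrich bundles of every rank $r\geq2$ on cubic surfaces and general cubic threefolds. They asked what happens on surfaces in $\PP^3$ and threefolds in $\PP^4$ of higher degree. Bundles of rank two were studied by Beauville and Schreyer \cite{Be}. Stable bundles of high rank have since been found on quartic surfaces \cite{AFO}, on quartic threefolds \cite{CFK} and on cubic fourfolds \cite{FK}. The usual method is to take extensions of bundles of small rank and deform them, and it stops working as $d$ grows. For an Ulrich bundle $E$ of rank $r$ on a very general surface of degree $d\geq4$, the formula of \cite[2.12]{CH} gives
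$$\chi(E\otimes E^\vee)=\tfrac{1}{12}\,r^2d\,(d^2-12d+23).$$
So for $d\geq10$ the moduli spaces of large rank have negative expected dimension. For $d\geq16$ there is not even a bundle of rank two to start from \cite{Be}.

In this paper we answer the question for large ranks, in all degrees and dimensions. Let $\rho(X)$ be the least positive rank of a class $\xi\in K_0(X)$ with $\chi(\xi(-j))=0$ for $1\leq j\leq N$. It divides the rank of every Ulrich bundle. This is the obstruction introduced by Dhillon, Ramanathan and Visscher \cite{DRV}, who call it $o_X$; see also \cite{LT}. Our main result says that in large rank there is no other obstruction, even for stable bundles.

\begin{teo}[Theorem \ref{main}]
Let $X\subset\PP^{N+1}$ be a very general hypersurface of dimension $N\geq2$ and degree $d\geq3$. There is an integer $r_0=r_0(N,d)$ such that, for $r\geq r_0$, there exists a stable Ulrich bundle of rank $r$ on $X$ if and only if $\rho(X)$ divides $r$.
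\end{teo}

The condition can be made explicit in the cases raised in \cite{CH}.

\begin{teo}[Corollary \ref{explicit}]\label{intro2}
Let $X$ be as above and let $r\geq r_0$.
\begin{itemize}
\item[(a)] If $N=2$, a stable Ulrich bundle of rank $r$ exists if and only if $r(d-1)$ is even.
\item[(b)] If $N=3$, one exists if and only if $r(d-1)$ is even and $X$ has a $1$-cycle of degree $rd(d^2-1)/12$. The first condition suffices if $d\leq5$ or if $d$ is prime to $6$.
\item[(c)] If every prime factor of $d$ is greater than $N$, one always exists.
\end{itemize}
\end{teo}

We never solve an obstructed deformation problem. Instead we take the cone of a generic morphism between two fixed complexes, and we show that all but one of its Jordan--H\"older factors are independent of the morphism. The remaining factor is the bundle we want.

In section 2 we set up these families. In section 3 we study an explicit Ulrich bundle $U$, obtained from the construction of \cite{BH} by writing the equation as a sum of powers. In section 4 we show that the quotient of $D^b(X)$ by $U$ has a generator without positive self-extensions. This lets us build a family of rank congruent to $\rho(X)$ whose constant factors all come from $U$. In section 5 we prove that its theta divisor is irreducible, so that its nonconstant factors are permuted transitively by monodromy. In section 6 we remove the monodromy and count ranks.

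The proof gives no useful bound on $r_0$. Particular small ranks, such as rank three on the quintic surface, are not decided here. Nor do we treat special hypersurfaces, although we expect the theorem to hold for all nonsingular ones.

We work over $\CC$. \emph{Very general} means that the coefficients of the equation are algebraically independent over $\QQ$. All such hypersurfaces are conjugate under $\operatorname{Aut}(\CC)$. By spreading out, for each fixed $r$ the existence statements hold on a Zariski open set of hypersurfaces. The cubic surface is covered by \cite{CH}, so from now on $N\geq2$, $d\geq3$ and $(N,d)\neq(2,3)$.

\section{Generalities on families of Ulrich complexes}

In this section we describe Ulrich bundles as modules over a free algebra. We then introduce the families used in the paper, and we show that their constant part grows linearly under direct sums. We also bound $\rho(X)$.

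Put $n=N+2$ and let $x_1,\dots,x_n$ be coordinates on $P=\PP^{N+1}$. Let $X=\{f=0\}$ be very general, and let $\pi\colon X\to\PP^N$ be the finite projection given by $x_1,\dots,x_{n-1}$. A sheaf $E$ is Ulrich if and only if $\pi_*E$ is trivial \cite[2.1]{ES}. Multiplication by $x_n$ on $H^0(E)$ then has the form $\sum_{i<n}x_i\tau_i$ with $\tau_i\in\End H^0(E)$. So $H^0(E)$ is a module over the free algebra
$$\FA=\CC\langle\tau_1,\dots,\tau_{n-1}\rangle.$$
This module determines $E$, and its submodules correspond to the Ulrich subbundles (compare \cite{VdB}). By \cite[2.9]{CH}, $E$ is stable if and only if the module is simple. We call the composition factors the \emph{factors} of $E$, and we call $h^0(E)=d\cdot\rk E$ its \emph{size}.

An object $E$ of $D^b(X)$ is an \emph{Ulrich complex} if $R\Gamma(E(-j))=0$ for $1\leq j\leq N$ (compare \cite{Yo}). By Beilinson's theorem $\pi_*E=\OO\otimes R\Gamma(E)$. Hence the cohomology sheaves of $E$ are Ulrich bundles, and $H^i(E)$ is the $\FA$-module of the $i$-th one.

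\begin{defi}
A \emph{pair} $\bD=(F,G)$ consists of two objects of $D^b(X)$ such that $E_\sigma=\operatorname{cone}(\sigma)[-1]$ is an Ulrich complex for some $\sigma\in\Hom(F,G)$. The $E_\sigma$ are the \emph{members} of $\bD$, and $\rk\bD=\rk F-\rk G$.

Let $K$ be the function field of $\Hom(F,G)$. The \emph{factors} of $\bD$ are the factors of the cohomology of the generic member over $\overline K$. A factor is \emph{constant} if it is defined over $\CC$, and \emph{variable} otherwise. We write $c_{i,T}(\bD)$ for the multiplicity of the constant factor $T$ in degree $i$, and $c(\bD)$ for the total size of the constant factors in all degrees.

We put $\bD+\bD'=(F\oplus F',G\oplus G')$, and $j\bD$ is the sum of $j$ copies of $\bD$. The members of a sum come from all morphisms, not only the diagonal ones.
\end{defi}

\begin{lema}\label{spec}
Let $\sigma$ be a point of $\Hom(F,G)$, not necessarily closed, with $E_\sigma$ Ulrich. Let $\oo$ be a valuation ring of $\overline K$ dominating the local ring at $\sigma$. Then each factor of $\bD$ contains an $\FA$-stable $\oo$-lattice, and so has a semisimplified reduction. The sum of the reductions in degree $i$ is contained in the semisimplification of $H^i(E_\sigma)$, and the alternating sums over $i$ agree. A constant factor reduces to itself.
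\end{lema}

\begin{proof}
Over $\oo$, the $\tau_i$ are endomorphisms of the perfect complex $R\Gamma(E)$. Its cohomology modulo torsion provides the lattices, whose reductions are subquotients of the $H^i(E_\sigma)$. The last two assertions hold because alternating traces commute with base change, and traces determine composition factors.
\end{proof}

Specializing to the generic diagonal morphism, we obtain
\begin{equation}\label{subadd}
c_{i,T}(\bD+\bD')\leq c_{i,T}(\bD)+c_{i,T}(\bD').
\end{equation}

\begin{lema}\label{test}
For $u\in\FA$ there is an exact functor $\Psi_u\colon D^b(X)\to D^b(\CC)$ such that $\dim H^*(\Psi_uE)=2\dim\ker(u\,|\,H^*(E))$ for every Ulrich complex $E$.
\end{lema}

\begin{proof}
By Higman's linearization trick, there is an $s\times s$ pencil $M_0+\sum M_i\tau_i$ whose kernel on every module has the same dimension as that of $u$. Let $e_i$ be the basis of $\CC^{n-1}$, and identify $e_i\otimes x_j$ (for $i,j<n$) with a matrix unit. Define
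$$(\CC^s\oplus\CC^s\otimes\mathfrak{sl}_{n-1})\otimes\OO_X\longrightarrow\CC^s\otimes\CC^{n-1}\otimes\OO_X(1)$$
by the inclusion on the second summand, and by
$v\mapsto M_0v\otimes e_1\otimes x_1+\sum_i M_iv\otimes e_i\otimes x_n$
on the first. Let $\Psi_u(E)$ be $R\Gamma$ of the tensor product of $E$ with the cone of this map. For Ulrich $E$ the map on cohomology is square. Dividing by the second summand amounts to taking the trace, and what remains is the pencil.
\end{proof}

\begin{prop}\label{linear}
For every pair $\bD$ there is an integer $\nu(\bD)\geq0$ such that $c(j\bD)\geq j\nu(\bD)$ for all $j$, with equality for $j\gg0$.
\end{prop}

\begin{proof}
If $\mathcal B$ is a linear space of matrices, the generic rank in $\mathcal B\otimes\Mat_j$ is at most $j$ times the noncommutative rank of $\mathcal B$, with equality for $j\gg0$ \cite{DM}, \cite{IQS}. Apply this to the maps $H^*\Psi_{u^e}(\sigma)$. We find integers $\nu(u,e)$ such that the nullity of $u^e$ on the generic member of $j\bD$ is at least $j\nu(u,e)$, with equality for $j\gg0$.

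These integers are bounded and nondecreasing in $e$, so they equal some $\nu(u)$ for $e\geq e_0$. For $j\gg0$ the nullities of $u^{e_0}$ and $u^{e_0+1}$ coincide. Hence the generalized kernel of $u$ has dimension at least $j\nu(u)$, with equality for $j\gg0$.

Let $J\subset\FA$ be the annihilator of the constant factors of $\bD$. By \eqref{subadd}, $J$ kills the constant factors of $j\bD$. By the density theorem, some element of $J$ is invertible on all the variable factors of $j\bD$. So $c(j\bD)$ is the least dimension of the generalized kernel of an element of $J$. Take $\nu(\bD)=\min_{u\in J}\nu(u)$.
\end{proof}

The following computation is close to those in \cite{DRV} and \cite{LT}.

\begin{lema}\label{rho}
The integer $\rho(X)$ divides $\prod_{p\mid d}p^{\lfloor (N-1)/(p-1)\rfloor}$.
\end{lema}

\begin{proof}
Let $y=1-[\OO(-1)]$. A class of rank $r$ has the Hilbert polynomial of an Ulrich bundle exactly when its image in $K_0(P)=\ZZ[y]/(y^{N+2})$ is $rdy$. The image of $\OO_X$ is
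$$1-(1-y)^d=dy\,s(y),\qquad s(y)=\sum_j\frac{(-1)^j}{j+1}\binom{d-1}{j}y^j.$$
Write $1/s=\sum c_jy^j$. The $c_j$ are integral at primes not dividing $d$. Since $v_p(j+1)\leq j/(p-1)$, we also have $v_p(c_j)\geq-\lfloor j/(p-1)\rfloor$. If $r$ is the stated product, then $\sum_{j<N}rc_jy^j+rdc_N[\mathrm{pt}]$ is an integral class on $X$ with image $rdy$.
\end{proof}

\section{Ulrich bundles from sums of powers}

In this section we construct the bundle $U$ and two auxiliary pairs. We control their factors by degenerating to the Fermat hypersurface.

Fix a primitive $d$-th root of unity $q$. Let $g$ be a form of degree $d$. A \emph{Clifford module of type $g$} is a finite-dimensional $\ZZ/d$-graded vector space $V$ with a matrix of linear forms $A=\sum x_iA_i$, of degree one for the grading, such that $A^d=g$. Let $\kappa$ act by $q^\gamma$ in degree $\gamma$. Following \cite{Ch} and \cite{BH}, we give $V\otimes W$ the matrix $A\otimes1+\kappa\otimes A$. By the $q$-binomial theorem the types add.

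This product is associative and exact. Its unit is $\one=\CC$, placed in degree zero with $A=0$. The dual space $V^*$, with the opposite grading and the matrix $-(A\kappa^{-1})^T$, has type $-g$. The canonical maps $V\otimes V^*\to\one$ and $\one\to V^*\otimes V$ are morphisms, and so $(V\otimes W)^*\cong W^*\otimes V^*$.

If $V$ has type $f$, then
$$U(V)=\operatorname{coker}\bigl(A\colon V\otimes\OO_P(-1)\to V\otimes\OO_P\bigr)$$
is an Ulrich bundle on $X$ with $H^0(U(V))=V$.

For $k$ large, a general form is a sum of $k$ powers. So we may assume that
$$f=\ell_1^d+\dots+\ell_k^d,\qquad k\geq2N+3,$$
where the linear forms $\ell_\alpha$ have algebraically independent coefficients. Let $\langle\ell\rangle$ be $\CC[y]/(y^d-1)$ with $A=\ell y$. Put
$$V_0=\langle\ell_1\rangle\otimes\dots\otimes\langle\ell_k\rangle,\qquad U=U(V_0),$$
so that $\rk U=d^{k-1}$. On $V_0$ we have $A=\sum\ell_\alpha y_\alpha$, where $y_\alpha^d=1$ and $y_\beta y_\alpha=qy_\alpha y_\beta$ for $\alpha<\beta$. Let $\psi_\alpha$ be the operator $\kappa$ on the $\alpha$-th tensor factor. It commutes with $y_\beta$ for $\beta\neq\alpha$, and $\psi_\alpha y_\alpha=qy_\alpha\psi_\alpha$. So it is an endomorphism of the restriction of $U$ to $H_\alpha=\{\ell_\alpha=0\}$.

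Define
$$\bZ_2=\bigl(U(1)^2,\;U(1)|_{H_1}\oplus U(1)|_{H_3}\bigr),\qquad
\bZ_3=\Bigl(U(1)^3,\;\bigoplus_{\alpha=1}^3U(1)|_{H_\alpha}\Bigr).$$
These are pairs, since the restriction maps have kernels $U^2$ and $U^3$.

\begin{prop}\label{base}
\begin{itemize}
\item[(a)] Every factor of $U$ has rank divisible by $d^N$.
\item[(b)] The pairs $\bZ_2$ and $\bZ_3$ have no constant factors.
\item[(c)] The pair $j\bZ_2$ has a factor of size at least $j$.
\end{itemize}
\end{prop}

The proof uses the following first-order calculation.

\begin{lema}\label{first}
Let $y_1,\dots,y_n$ be invertible operators with $y_\delta y_\gamma=qy_\gamma y_\delta$ for $\gamma<\delta$. Let $b_i$ be finitely many operators with $y_\delta^{-1}b_iy_\delta=q^{w_i(\delta)}b_i$, where $w_i\in(\ZZ/d)^n$, and let
$$A_\gamma=y_\gamma\Bigl(1+\epsilon\sum_{\gamma(i)=\gamma}b_i\Bigr)+O(\epsilon^2).$$
Assume that each $w_i$ is nonconstant on $\{\delta:\delta\neq\gamma(i)\}$. Then some polynomial in the $A_\delta^{-1}A_\gamma$ equals $\epsilon\sum c_ib_i+O(\epsilon^2)$, with all the scalars $c_i$ nonzero.

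Assume also that $w_i-w_{i'}$ is nonconstant for $i\neq i'$. If a subspace defined over the field of Puiseux series is invariant under all $A_\delta^{-1}A_\gamma$, then its limit at $\epsilon=0$ is invariant under all $b_i$ and all $y_\delta^{-1}y_\gamma$.
\end{lema}

\begin{proof}
Given $i$, choose $\delta,\delta'\neq\gamma(i)$ with $w_i(\delta)\neq w_i(\delta')$. Put $u=A_\delta^{-1}A_{\gamma(i)}$ and $v=A_\delta^{-1}A_{\delta'}$, with values $u_0,v_0$ at $\epsilon=0$. The commutator $uvu^{-1}v^{-1}$ is a scalar at $\epsilon=0$, and its first-order term is a linear combination of the $b$'s. Up to a nonzero scalar, the contribution of $b_i$ is $u_0(b_i-v_0b_iv_0^{-1})u_0^{-1}$, in which $b_i$ has a nonzero coefficient. Subtracting the scalars and taking a general combination gives the first statement.

The limit subspace is therefore invariant under $\sum c_ib_i$, as well as under the $y_\delta^{-1}y_\gamma$. Conjugation by the latter separates the $b_i$.
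\end{proof}

\begin{proof}[Proof of Proposition \ref{base}]
For the cokernel of $\sum x_\gamma A_\gamma$, the Ulrich subbundles correspond to the subspaces invariant under all $A_\delta^{-1}A_\gamma$. Factors can only break up under specialization, so we are free to specialize the $\ell_\alpha$.

(a) Start with the list $x_1,\dots,x_n$. Insert $\epsilon x_1$ after each of $x_2,\dots,x_{n-1}$, and insert $\epsilon x_2$ between $x_3$ and $x_4$. Specialize the first $2n-1=2N+3$ forms $\ell_\alpha$ to this list, and the others to zero. In Lemma \ref{first} the operators $b_i$ are ratios of two $y$'s, with weights
$$(1,2,\dots,2,0,\dots,0)\quad\text{and}\quad(0,1,2,0,\dots,0).$$
In the first of these the number of entries $2$ runs from $1$ to $n-2$. Both hypotheses of the lemma hold, because $d\geq3$ and $n\geq4$.

So the limit of a composition series is invariant under $y_1^{-1}y_\alpha$ for $2\leq\alpha\leq2N+3$. These $2N+2$ operators $q$-commute in order and have scalar $d$-th powers. The skew matrix of even size with all entries $1$ above the diagonal is unimodular, so they generate $\Mat_{d^{N+1}}$. Hence each factor has size divisible by $d^{N+1}$.

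For (b) and (c) we write down some members. Let
$$\sigma\colon U(1)^s\longrightarrow\bigoplus_{v=1}^sU(1)|_{H_{\alpha(v)}}$$
be given by an invertible block matrix $g$ whose entries in row $v$ are polynomials in $\psi_{\alpha(v)}$. Put $\Delta=\operatorname{diag}(\ell_{\alpha(v)})$. Then $gA-Ag=\Delta e$ for a constant matrix $e$. The map $g^{-1}\Delta$ intertwines $A+eg^{-1}\Delta$ with $A$, and it identifies $\ker\sigma$ with the cokernel of
$$A+eg^{-1}\Delta.$$

Now specialize $\ell_\alpha$ to $x_\alpha$ for $\alpha\leq n$, and to zero otherwise. Take $g=1+\epsilon\varphi$. A term $\psi_\alpha^h$ of $\varphi$, going from a summand attached to $H_\beta$ to one attached to $H_\alpha$, contributes to $A_\beta$ an operator $b_i$. This operator is a nonzero multiple of $y_\beta^{-1}y_\alpha\psi_\alpha^h$, placed in that block. Its weight at $\delta$ is $\sgn(\alpha-\delta)-\sgn(\beta-\delta)$, increased by $h$ if $\delta=\alpha$. We need the following weights, in which all later entries are zero.
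$$\begin{array}{c|c}
(\beta,\alpha,h)&w\\ \hline
(1,3,1)&(1,2,2,0)\\
(3,1,1)&(0,-2,-1,0)\\
(3,1,2)&(1,-2,-1,0)\\
(1,2,1)&(1,2,0,0)\\
(2,3,1)&(0,1,2,0)
\end{array}$$
Each is nonconstant away from position $\beta$. The first three are distinct modulo constants.

(b) Use $h=1$ along the cycle $1\to3\to1$ for $\bZ_2$, and along $1\to2\to3\to1$ for $\bZ_3$. Then $\sum c_ib_i$ is invertible. So the polynomial of Lemma \ref{first} kills $U$ and is invertible on $\ker\sigma$ for general $\epsilon$. Thus $\ker\sigma$ has no factor in common with $U$, and this persists for generic $\ell_\alpha$. By Lemma \ref{spec}, a constant factor would occur in both.

(c) Use the first three rows of the table, with coefficient matrices $1,M_1,M_2\in\Mat_j$. Choose these so that $M_1^d$ and $M_2^d$ generate $\Mat_j$. On the summands attached to $H_1$, the operators $(b_2b_1)^d$ and $(b_3b_1)^d$ are nonzero multiples of $1\otimes M_1^d$ and $1\otimes M_2^d$. On the other summands they are zero. So $\Mat_j$ acts nontrivially on some step of the limit of a composition series, and that step has dimension at least $j$.
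\end{proof}

\section{Existence of pairs with a prescribed class}

In this section we construct a pair of rank congruent to $\rho(X)$ whose constant factors are all factors of $U$. We first show that certain extension classes vanish after pulling back to an iterated extension of copies of $U$. We then use this to describe the quotient of $D^b(X)$ by $U$.

A Clifford module of type $0$ is \emph{nilpotent} if it is an iterated extension of shifts of $\one$. Let $\cN$ be the category of Clifford modules of type $f$ that are iterated extensions of shifts of $V_0$. A \emph{cover} is a surjection in $\cN$ with kernel in $\cN$. If $V\in\cN$ and $W$ is nilpotent, then $V\otimes W\in\cN$. The same definitions apply on a linear subspace $\Lambda\subset P$. A nilpotent module on $\Lambda$ extends to $P$, by pulling back its matrix under a linear projection.

\begin{lema}\label{lift}
\begin{itemize}
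\item[(a)] If $V,V'\in\cN$, then $V^*\otimes V'$ is nilpotent.
\item[(b)] Let $V\in\cN$, and let $V_1\to V|_\Lambda$ be a cover on $\Lambda$. There is a surjection $W\to\one$ of nilpotent modules on $P$ such that the cover $V\otimes W\to V$, restricted to $\Lambda$, factors through $V_1$.
\end{itemize}
\end{lema}

\begin{proof}
(a) If $W$ is a shift of $\one$, the matrix of $\langle\ell\rangle^*\otimes W\otimes\langle\ell\rangle$ is $\ell$ times a single nilpotent operator. So this module is nilpotent, and by exactness the same holds for every nilpotent $W$. Apply this to $\ell_1,\dots,\ell_k$ in turn, and use exactness again.

(b) On $\Lambda$, let $W$ be the fiber product of $\one\to V^*\otimes V$ and $V^*\otimes V_1\to V^*\otimes V$. It is nilpotent by (a), and we extend it to $P$. The factorization is $V\otimes W\to V\otimes V^*\otimes V_1\to V_1$.
\end{proof}

We call a contravariant additive functor on $\cN$ \emph{effaceable} if each of its elements vanishes on some cover. If the outer terms of an exact sequence of three functors are effaceable, so is the middle one.

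Let $Y=\{z^d=f\}$ be the nonsingular cyclic cover of $P$. It contains $X$ as the divisor $z=0$. For $V\in\cN$, let $\wt V$ be the sheaf $V\otimes\OO_P$ with $z$ acting by $A$. It is a vector bundle on $Y$, and $\wt V|_X=U(V)$.

\begin{prop}\label{efface}
Let $V\in\cN$. If $i\geq1$ and $i+t\geq1$, then the functor $V'\mapsto\Ext^i_Y(\wt V',\wt V(t))$ is effaceable.
\end{prop}

\begin{proof}
We prove this over every general linear subspace of $P$, by induction on its dimension. Over a point there is nothing to prove.

Suppose $(i,t)=(1,0)$. We may assume that the class is an eigenvector for the group of the covering. It is then an equivariant extension of $\wt V'$ by a shift of $\wt V$. The middle term is trivial as an $\OO_P$-module, so it comes from a cover of $V'$. The class vanishes on this cover.

Suppose $i\geq2$. Let $e$ be a class and let $H=\{x=0\}$ be a general hyperplane. By Serre vanishing, $x^se=0$ for some $s$. By induction on $s$, we may pass to a cover and assume $xe=0$. Then $e$ comes from $\Ext^{i-1}(\wt V'|_H,\wt V|_H(t+1))$. By the induction on dimension, this class vanishes on a cover defined on $H$. By Lemma \ref{lift}(b), it vanishes on a cover defined on $P$.

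Finally suppose $i=1$ and $t\geq1$. The Koszul complex resolves $\OO(t)$ by sums of the $\OO(t-1-j)$, placed in homological degree $j\geq0$. So it suffices to efface $\Ext^{1+j}(\wt V',\wt V(t-1-j))$. For $j\geq1$ this has just been done. For $j=0$ we use induction on $t$.
\end{proof}

Let $\cD\subset D^b(X)$ be the smallest class that is closed under extensions and contains $U(V)(-b)[b+i]$ for all $V\in\cN$ and $b,i\geq0$.

\begin{prop}\label{factor}
Let $M\in\cD$ and $a\geq0$.
\begin{itemize}
\item[(a)] The functor $V'\mapsto\Hom(U(V')(a)[-a],M[1])$ is effaceable.
\item[(b)] Every morphism $U(V')(a)[-a]\to M$ factors through some $U(V'')$ with $V''\in\cN$, after $V'$ is replaced by a cover.
\end{itemize}
\end{prop}

\begin{proof}
Define $\cD_Y\subset D^b(Y)$ in the same way, using the $\wt V$. The direct image of $U(V)$ is the cone of $z\colon\wt V(-1)\to\wt V$, so $\cD$ pushes forward into $\cD_Y$. By adjunction it suffices to prove the corresponding statements on $Y$. Part (a) then follows from Proposition \ref{efface}.

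For (b), first let $M=\wt V(-b)[b+i]$. If $i>0$, the morphism vanishes on a cover. Let $i=0$ and put $l=a+b$. We may assume $l\leq\dim Y$. Put
$$\Lambda_1=\{x_1=\dots=x_a=0\},\quad\Lambda_2=\{x_{a+1}=\dots=x_l=0\},\quad\Lambda=\Lambda_1\cap\Lambda_2.$$
The Koszul complex gives a map $\Hom(\wt V',\wt V|_\Lambda)\to\Ext^l(\wt V',\wt V(-l))$. Its cokernel is effaceable, because the functors $\Ext^{j+1}(\wt V',\wt V(-j))$ are. So we may assume that our class comes from a linear map $\phi\colon V'\to V$ commuting with $A$ on $\Lambda$. Taking homogeneous components and shifting $V$, we may assume that $\phi$ has degree zero.

Let $W=V'^*\otimes V$, and let $w\in W$ correspond to $\phi$. Then $Aw=0$ on $\Lambda$. Let $W'$ be obtained from $W$ by setting $A_{a+1},\dots,A_l$ equal to zero, and put $V''=V'\otimes W'$. The map $1\otimes w\colon V'\to V''$ is a morphism on $\Lambda_1$. The evaluation $V''\to V$ is a morphism on $\Lambda_2$. Their composite is $\phi$. The Koszul complex of $\Lambda$ is the tensor product of those of $\Lambda_1$ and $\Lambda_2$. So our class is, up to sign, the resulting composite
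$$\wt V'(a)[-a]\longrightarrow\wt V''\longrightarrow\wt V(-b)[b].$$

It remains to treat a triangle $M_1\to M\to M_2$ in $\cD_Y$ where (b) holds for $M_1$ and $M_2$. The composite morphism to $M_2$ factors through some $\wt V_1$. By (a), there is a cover $V_2\to V_1$ such that $\wt V_2\to M_2$ lifts to $M$. By (a) applied to the kernel of this cover, the map to $\wt V_1$ lifts to $\wt V_2$ on a cover of $V'$. Subtracting the resulting morphism to $M$ leaves one that comes from $M_1$, and we apply (b) to $M_1$.
\end{proof}

Let $\cC\subset D^b(X)$ be the triangulated subcategory generated by $U$. It contains $U(V)$ for all $V\in\cN$. Let $\cQ=D^b(X)/\cC$ be the Verdier quotient.

\begin{cor}\label{roof}
For $M\in\cD$ and $a\geq0$, the functor $V'\mapsto\Hom_\cQ(U(V')(a)[-a],M)$ is effaceable.
\end{cor}

\begin{proof}
Let $\cC[s,t]$ be the closure under extensions of the $U(V)[-i]$ with $s\leq i\leq t$. We claim that for $s<t$, each $Z\in\cC[s,t]$ lies in a triangle
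$$U(V)[-t]\longrightarrow Z\longrightarrow Z',\qquad Z'\in\cC[s,t-1].$$
By the octahedral axiom, $V$ may then be replaced by any cover. The claim is clear for the generators. Suppose $Z$ is an extension of $Z_2$ by $Z_1$, and that modules $V_2$ and $V_1$ have been found for these. By Proposition \ref{factor}(a) we may assume that $U(V_2)[-t]\to Z_1[1]$ vanishes. Then $V=V_1\oplus V_2$ works, which proves the claim.

Given $Z\to M$ and $t\geq1$, we may also assume that $U(V)[-t]\to M$ vanishes, so that the morphism factors through $Z'$. Repeating this, every morphism from an object of $\cC$ to $M$ factors through an object of $\cC\cap\cD$.

Hence every morphism to $M$ in $\cQ$ can be written with a denominator $M\to M'$, where $M'$ is the cone of a morphism from an object of $\cC\cap\cD$ to $M$. Then $M'\in\cD$. By Proposition \ref{factor}(b), the numerator vanishes in $\cQ$ on a cover.
\end{proof}

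For $0\leq p\leq N-1$ put
$$S_p=U\otimes\pi^*\Omega^p_{\PP^N}(p+1),\qquad\Phi_p(G)=H^p(X,G(-p-1)).$$
The $\Phi_p$ are homological functors on $\cQ$. By Bott's formula $\Phi_p(S_p)=V_0$, and all other groups $\Phi_p(S_{p'}[i])$ vanish. Let $S=\bigoplus_pS_p$.

\begin{teo}\label{silting}
\begin{itemize}
\item[(a)] The object $S$ generates $\cQ$ as a thick subcategory, and $\Hom_\cQ(S,S[i])=0$ for $i>0$.
\item[(b)] The map $\Phi_p\colon\End_\cQ(S_p)\to\End(V_0)$ is surjective.
\end{itemize}
\end{teo}

\begin{proof}
By Beilinson's theorem, $U$ and the $S_p$ generate all the twists $U(t)$. These generate $D^b(X)$ as a thick subcategory, because $X$ is nonsingular and every sheaf is a quotient of a sum of them.

Put $B_p(V)=U(V)\otimes\Omega^p_P(p+1)$. For a hyperplane $H$, the restriction $\Omega_P^p(p+1)\to\Omega^p_H(p+1)$ has a trivial bundle as kernel. So in $\cQ$ there is a natural isomorphism
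$$B_p(V)\cong U(V)|_H\otimes\Omega_H^p(p+1),$$
and the right side depends only on $V|_H$.

Let $W$ be nilpotent. Setting the operator $A_i$ on $W$ equal to zero does not change $V\otimes W$ on the hyperplane $x_i=0$. Doing this for $i=1,\dots,n$ in turn gives an isomorphism in $\cQ$
\begin{equation}\label{switch}
B_p(V\otimes W)\cong B_p(V)\otimes_\CC W,
\end{equation}
natural in $W$. By Lemma \ref{lift}(b) with $\Lambda=P$, it follows that $B_p$ takes every cover to a split epimorphism in $\cQ$.

The Koszul complex shows that $B_p(V)[-1]$ is, functorially in $V$, an iterated extension of objects $U(V)(a)[-a]$ with $a\geq1$. So for $M\in\cD$ the functor $\Hom_\cQ(B_p(-),M[1])$ is effaceable, by Corollary \ref{roof}. Since covers split, it is zero.

The Koszul complex on $\PP^N$ shows that $S_p\in\cD$. The differential of the projection gives exact sequences
$$0\longrightarrow S_p\longrightarrow B_p(V_0)\longrightarrow S_{p-1}\longrightarrow0,\qquad S_{-1}=0.$$
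By induction on $p$, these split in $\cQ$, and $\Hom_\cQ(S_p,M[1])=0$ for all $M\in\cD$. This proves (a).

For (b), the same sequence for any $V$ shows that cup product with the generator of $H^p(\Omega^p_P)$ identifies $V$ with $\Phi_p(B_p(V))$. This is compatible with restriction to hyperplanes. So \eqref{switch} induces the identity of the vector space $V\otimes W$.

A homogeneous linear endomorphism $\phi$ of $V_0$ is a map of degree zero to a shift $V'$ of $V_0$, and $U(V')=U$. Let $w\in W=V_0^*\otimes V'$ correspond to $\phi$. The composite
$$B_p(V_0)\xrightarrow{1\otimes w}B_p(V_0)\otimes_\CC W\cong B_p(V_0\otimes W)\longrightarrow B_p(V')$$
induces $\phi$. Finally, $S_p$ is a summand of $B_p(V_0)$ with the same $\Phi_p$.
\end{proof}

We now use Bondarko's theory of weights. Let $\widehat\cQ$ be the idempotent completion of $\cQ$, and let $\cP\subset\widehat\cQ$ consist of the summands of the objects $S^e$. By Theorem \ref{silting}(a) and \cite[4.3.2, 5.2.2]{Bo1}, $\cP$ is the heart of a bounded weight structure on $\widehat\cQ$. This has the following consequences (see also \cite[2.1.2]{Bo2}).
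\begin{itemize}
\item The group $K_0(\widehat\cQ)$ is generated by $\cP$.
\item Each object $G$ has a bounded \emph{weight complex} $t(G)$ with terms in $\cP$. For any additive functor $\varphi$ from $\cP$ to an abelian category, $G\mapsto H^0(\varphi(t(G)))$ is a homological functor extending $\varphi$.
\item Every homological functor that vanishes on $\cP[i]$ for $i\neq0$ arises in this way from its restriction to $\cP$.
\end{itemize}
Linear functors from $\cP$ to vector spaces are the same as modules over $R=\End_\cQ(S)$.

Let $\xi\in K_0(X)$ have rank $\rho=\rho(X)$ and satisfy $\chi(\xi(-j))=0$ for $1\leq j\leq N$. On our very general $X$, every algebraic cohomology class is a polynomial in the hyperplane class \cite{De}. So $\xi$ is numerically proportional to $[U]$.

In $K_0(\widehat\cQ)$ we can write $\xi=[F]-[S^e]$ with $F\in\cP$. By Thomason's theorem \cite{Th}, the group $K_0(\cQ)=K_0(X)/\ZZ[U]$ injects into $K_0(\widehat\cQ)$, and an object whose class lies in this subgroup belongs to $\cQ$. So we may take $F\in D^b(X)$, and then
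\begin{equation}\label{rankF}
\rk F-\rk S^e\equiv\rho\pmod{d^{k-1}}.
\end{equation}
Adding $S^3$ to both objects, we may assume that $e\geq3$ and that $U(1)^3$ is a direct summand of $F$ in $D^b(X)$.

\begin{lema}\label{iso}
Let $\Psi\colon D^b(X)\to D^b(\CC)$ be an exact functor with $\Psi(U)=0$. Then $\Psi(\sigma)$ is an isomorphism for some $\sigma\in\Hom_\cQ(F,S^e)$.
\end{lema}

\begin{proof}
Let $\overline R$ be the finite-dimensional image of $R$ in $\End H^*\Psi(S)$, and let $\varphi$ be a simple $\overline R$-module. It defines a homological functor of finite type on $D^b(X)$, which is representable by \cite[1.1]{BV}. So its Euler characteristic depends only on the numerical class. It vanishes on $U$, and hence on $\xi$. Thus $\dim\varphi(F)=\dim\varphi(S^e)$.

It follows that the projective $R$-modules corresponding to $F$ and $S^e$ become isomorphic over $\overline R$. By projectivity an isomorphism lifts to a morphism $\sigma$.
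\end{proof}

\begin{cor}\label{core}
There is a morphism $S^e\to G$ with cone in $\cC$ such that $\bD_0=(F,G)$ is a pair and every constant factor of $\bD_0$ is a factor of $U$. We may also require $\Hom(F,G)$ to contain representatives of any given finite subset of $\Hom_\cQ(F,S^e)$.
\end{cor}

\begin{proof}
Finitely many morphisms of $\cQ$ have a common denominator. Lemma \ref{iso} for $\Psi=\bigoplus_{j=1}^NR\Gamma(-\otimes\OO(-j))$ therefore gives a pair $(F,G_1)$.

Let $T$ be a constant factor of $(F,G_1)$ that is not a factor of $U$. Choose $u\in\FA$ that is zero on $T$ and invertible on $U$, and apply Lemma \ref{iso} to $\Psi_u$. Do this for each of the finitely many such $T$. Let $G_1\to G$ be a common denominator for the resulting morphisms and the given ones.

Each member of $(F,G_1)$ gives a member of $(F,G)$ that differs from it by an object of $\cC$. So by Lemma \ref{spec}, any new constant factor is a factor of $U$. None of the $T$ survives, because each $\Psi_u$ vanishes on the generic member of $(F,G)$.
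\end{proof}

\section{Theta divisors}

In this section we show that the variable factors of our pairs form a single Galois orbit. The reason is that each orbit contributes a component to a theta divisor, and this divisor is irreducible.

Let $C\subset X$ be the inverse image of a general line in $\PP^N$. It is a nonsingular plane curve of positive genus. Let $L_0=\OO_C(-1)$. For a line bundle $L$ of the same degree put
$$\Phi_L(G)=H^0(C,G|_C\otimes L),$$
where the restriction is derived. For $L$ in a neighborhood of $L_0$, the bundle $U\otimes L$ has no cohomology. Then $\Phi_L$ is a homological functor on $\cQ$. After shrinking the neighborhood, it vanishes on $\cP[i]$ for $i\neq0$.

\begin{prop}\label{burnside}
For general $L$, the $R$-module $\Phi_L(S)$ is simple.
\end{prop}

\begin{proof}
We first describe $\Phi_{L_0}(S)$. The Koszul resolution of $\OO_C$ gives it a filtration with quotients $\Phi_p(S)^{\binom{N-1}{p}}$, beginning with the submodule $\Phi_0(S)$. Each $\Phi_p(S)$ is simple, by Theorem \ref{silting}(b).

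Let $I$ be the space of linear forms on $\PP^N$ vanishing on the line. Then $\Phi_{L_0}(S_p)=V_0\otimes\bigwedge^pI$. The contraction maps $\Omega^p(p+1)\to\Omega^{p-1}(p)$ act by contraction on $\bigwedge^pI$. It follows that every nonzero submodule contains $\Phi_0(S)$. It also follows that a submodule with $\Phi_{N-1}(S)$ as a composition factor is the whole module.

Simplicity is an open condition, so suppose that it fails for all $L$. Then there are a discrete valuation ring $\oo$, a nonconstant family $L$ over $\oo$ specializing to $L_0$, and a saturated submodule $0\neq\Sigma\subsetneq\Phi_L(S)$. The special fiber $\Sigma_0$ contains $\Phi_0(S)$. Its composition factors are among the $\Phi_p(S)$ with $p\leq N-2$.

Apply these functors to the weight complex $t$ of $\OO_X(1)$. We have
$$H^i(\Phi_p(t))=H^{p+i}(X,\OO_X(-p)).$$
This vanishes for $i=-1$ and all $p$. So the generator of $H^0(\Phi_0(t))=\CC$ gives a class in $H^0(\Sigma_0(t))$ with nonzero image in $H^0(\Phi_{L_0}(t))$.

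The group also vanishes for $i=1$ and $p\leq N-2$. So $H^1(\Sigma_0(t))=0$, and our class lifts to $H^0(\Sigma(t))$. Its image is a nonzero element of
$$H^0(\Phi_L(t))=H^0(C_\oo,L(1)).$$
But $L(1)$ has degree zero and is nontrivial on the generic fiber. This is a contradiction.
\end{proof}

By Burnside's theorem, $R\to\End\Phi_L(S)$ is surjective. We now fix the pair $\bD_0=(F,G)$ of Corollary \ref{core} so that
\begin{equation}\label{full}
\Hom(F,G)\longrightarrow\Hom(\Phi_LF,\Phi_LG)\quad\text{is surjective.}
\end{equation}
This then holds for general $(C,L)$. We call a pair \emph{good} if it has the form
$$j\bD_0+a\bZ_2+b\bZ_3,\qquad j\geq1,\quad a,b\geq0.$$
Both objects of a good pair lie in $\cP$, since $U(1)|_H\cong S_0$ in $\cQ$. On its space of morphisms we have the homogeneous polynomial $\theta_L(\sigma)=\det\Phi_L(\sigma)$.

\begin{lema}\label{irred}
For a good pair and general $(C,L)$, the polynomial $\theta_L$ is irreducible and does not divide $\theta_{L_0}$.
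\end{lema}

\begin{proof}
Write $\Phi_L(\sigma)=\left(\begin{smallmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{smallmatrix}\right)$, where the first block belongs to $j\bD_0$. By \eqref{full}, the entries of $M_{11}$ are independent variables. We have
$$\theta_L=\det M_{22}\cdot\det(M_{11}-M_{12}M_{22}^{-1}M_{21}),$$
and the generic determinant is irreducible. So if $\theta_L$ is reducible, it has a nonconstant factor $h$ dividing $\det M_{22}$.

Let $M_{22}$ be diagonal, given on the $i$-th summand $\bZ_s$ by $\lambda_i$ times the restriction map. Then $h$ becomes a nonconstant monomial in the $\lambda_i$. So $\theta_L$ vanishes identically when a suitable $\lambda_i$ is $0$ and the others are $1$.

But $U(1)^3$ is a summand of both $F$ and $S^e$. So we can choose $M_{12}$ injective on the $i$-th summand and $M_{21}$ surjective onto it, with their other blocks zero. The determinant is then nonzero for general $M_{11}$, a contradiction.

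Finally, $\theta_{L_0}=\prod_p(\det\Phi_p(\sigma))^{\binom{N-1}{p}}$ is nonzero and reducible, and it has the same degree as $\theta_L$.
\end{proof}

\begin{teo}\label{orbit}
The variable factors of a good pair all lie in the same cohomological degree. They are conjugate over $K$, and each has multiplicity one.
\end{teo}

\begin{proof}
Let $B$ be the projective space of morphisms, and let $\cH^i$ be the cohomology sheaves of the universal member on $X\times B$. Over the function field of $B$, choose a composition series of each $\cH^i$ by Ulrich bundles. Extend it to a saturated filtration of $\cH^i$ modulo torsion. The graded pieces $\cF_\mu$ are torsion-free sheaves on $X\times B$.

Let $C'\subset X$ be the inverse image of a general rational normal curve $\Gamma\subset\PP^N$. By \cite{MS}, we may assume that $C\times B$ and $C'\times B$ are Tor-independent of all the sheaves just considered. We may also assume that the restrictions of the $\cF_\mu$ are torsion-free: embed $\cF_\mu$ in a vector bundle and apply the same result to the cokernel. These restrictions are then flat over $B$ in codimension one.

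\smallskip
\emph{Step 1. All but one of the pieces have trivial theta divisor.}
The generic fiber of $\cF_\mu\otimes L$ has no cohomology, since it is a subquotient, of the same slope, of a bundle without cohomology. So it defines an effective divisor $\Theta_L(\cF_\mu)$ on $B$. The multiplicity at a point of codimension one is the length of $H^1$ over the local ring.

Over this local ring the hypercohomology spectral sequence degenerates, because $C$ is a curve. So the order of $\theta_L$ is the total length of the groups $H^*(\cH^i\otimes L)$. Passing to the torsion-free quotient can only decrease $H^1$, and the lengths for the flat pieces add. Hence
\begin{equation}\label{ineq}
\sum_\mu\Theta_L(\cF_\mu)\leq\operatorname{div}(\theta_L).
\end{equation}
The same holds for $L_0$. By Lemma \ref{irred}, at most one $\Theta_L(\cF_\mu)$ is nonzero.

\smallskip
\emph{Step 2. A piece $\cF$ with $\Theta_L(\cF)=0$ has only constant factors.}
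The degree of a theta divisor is the degree of the inverse determinant of cohomology. It depends only on the numerical class of the test sheaf, and additively so. In $K_0(\PP^N)$, the class of $\OO_\Gamma(-\mathrm{pt})$ is $N$ times that of $\OO_{\mathrm{line}}(-1)$. So the effective theta divisor of $\pi_*\cF\otimes\OO_\Gamma(-\mathrm{pt})$ has degree zero, and is empty.

Thus, outside a subset of codimension two in $B$, the sheaf $\pi_*\cF|_{\Gamma\times B}$ is the pullback of a vector bundle $\mathcal W$ on $B$. The forms $x_1,\dots,x_{n-1}$ are a basis of $H^0(\OO_\Gamma(1))$. So multiplication by $x_n$ extends the operators $\tau_i$ to endomorphisms of $\mathcal W$. The trace of any element of $\FA$ is therefore regular in codimension one on $B$, and hence constant. So the factors of $\cF$ are defined over $\CC$.

\smallskip
\emph{Step 3. Multiplicity one.}
Suppose there is a piece $\cF$ with $\Theta_L(\cF)=\operatorname{div}(\theta_L)$. It is simple over the function field. So geometrically it is $E^{\oplus m}$, where $E$ is the sum of a single orbit of distinct stable bundles. We must show that $m=1$.

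Let $\oo$ be the local ring of $B$ at the generic point of $\theta_L=0$. There $\theta_{L_0}$ is a unit. By \eqref{ineq} for $L_0$, the restriction $\cF|_C$ is a family of semistable bundles over $\oo$. On the projective moduli space of semistable bundles on $C$, the theta divisor of $L$ is a Cartier divisor, and it is additive under direct sums \cite{DN}.

The point given by $E|_C$ is Galois invariant, so it extends to an $\oo$-point of its moduli space. Its $m$-fold direct sum classifies $\cF|_C$. Hence $m$ divides the multiplicity of $\Theta_L(\cF)$, which is one.
\end{proof}

\section{Stable Ulrich bundles on the general hypersurface}

In this section we prove the main theorem. A symmetry argument shows that a large multiple of a suitable good pair has only one variable factor. We then adjust its rank by adding copies of $\bZ_2$ and $\bZ_3$.

Put $c=c(\bD_0)$. By \eqref{subadd} and Proposition \ref{base}(b), adding $\bZ_2$ or $\bZ_3$ to a pair does not increase any $c_{i,T}$, and so does not increase $\nu$. We can therefore choose
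$$\bD=\bD_0+a\bZ_2+b\bZ_3,\qquad a>2c,$$
so that $\nu(\bD)$ is the least value taken for any $a,b\geq0$. Below, $\bZ$ denotes any sum $a'\bZ_2+b'\bZ_3$ with $a',b'\geq0$. The constant factors of $j\bD+\bZ$ are factors of $U$, of total size at most $jc$.

\begin{prop}\label{single}
For all sufficiently large $j$ and all $\bZ$, the pair $j\bD+\bZ$ has exactly one variable factor, and it lies in even degree.
\end{prop}

\begin{proof}
Specialize $j\bD$ to the direct sum of independent generic members of $ja\bZ_2$ and of $j\bD_0+jb\bZ_3$. By Proposition \ref{base}, the first is a bundle with a variable factor of size at least $aj$. This cannot cancel against a factor of the second, which depends on other parameters. By Lemma \ref{spec} and Theorem \ref{orbit}, the variable factors of $j\bD$ therefore lie in even degree, and all have size at least $aj$. This holds for every $j\geq1$.

Now specialize $j\bD$ to the direct sum of $j$ independent generic members of $\bD$. Let $\Omega_i$ be the set of variable factors of the $i$-th summand. By Lemma \ref{spec}, the reductions of the variable factors of $j\bD$ together contain each element of $\Omega_1\sqcup\dots\sqcup\Omega_j$ exactly once. Their remaining factors are constant, of total size at most $2jc$. Since $a>2c$, for large $j$ each reduction meets at least two of the $\Omega_i$. So the variable factors of $j\bD$ correspond to the parts of a partition of $\bigsqcup\Omega_i$.

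This partition does not depend on the valuation ring. Indeed, the traces on each factor lie in every valuation ring dominating the local ring, so they are integral over it. The local ring is normal, so the maximal ideals of its integral closure are Galois conjugate. Consequently the partition is preserved by the Galois group of each summand, and by permutations of the summands.

Take a part, and suppose that it meets $\Omega_1$ and $\Omega_2$. The Galois group of the $i$-th summand is transitive on $\Omega_i$ and fixes the other sets pointwise. So it fixes an element of our part, and therefore preserves the part. For $i>2$ the same is true of the transposition of the summands $2$ and $i$. Hence the part is everything, and $j\bD$ has a single variable factor.

Finally we add the summands of $\bZ$ one at a time. Suppose the current pair has a single variable factor, of size $h\geq aj$. After adding $\bZ_2$ or $\bZ_3$, specialization to the direct sum shows that some variable factor has size at least $h$ and lies in even degree. It also shows that the variable factors have total size at most $h+3d^k+2jc$. For large $j$, independently of $\bZ$, this is less than $2h$. Conjugate factors have equal size, so there is again only one.
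\end{proof}

\begin{teo}\label{main}
There is an integer $r_0(N,d)$ such that for $r\geq r_0$ the following are equivalent.
\begin{itemize}
\item[(i)] $\rho(X)$ divides $r$.
\item[(ii)] $X$ carries an Ulrich bundle of rank $r$.
\item[(iii)] $X$ carries a stable Ulrich bundle of rank $r$.
\end{itemize}
\end{teo}

\begin{proof}
The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are clear. For large $j$, Proposition \ref{linear} and the minimality of $\nu(\bD)$ give
$$j\nu(\bD)=c(j\bD)\geq c(j\bD+\bZ)\geq c(j(\bD+\bZ))\geq j\nu(\bD+\bZ)\geq j\nu(\bD).$$
So equality holds throughout, and $c_{i,T}(j\bD+\bZ)=c_{i,T}(j\bD)$ for all $i$ and $T$.

The numbers $c_{i,T}(j\bD)$ are subadditive in $j$, and their weighted sum $c(j\bD)$ is additive for large $j$. So each of them is additive for large $j$. It therefore equals $jn_{i,T}$ for some integer $n_{i,T}$. Put
$$r_1=\rk\bD-\sum_{i,T}(-1)^in_{i,T}\rk T.$$
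The unique variable factor of $j\bD+a'\bZ_2+b'\bZ_3$ then has rank
\begin{equation}\label{ranks}
jr_1+(2a'+3b')\,d^{k-1}.
\end{equation}
It is a stable Ulrich bundle over an extension of $\CC$. By spreading out, there is one of the same rank on $X$ itself.

By \eqref{rankF} and Proposition \ref{base}(a), we have $r_1\equiv\rho\pmod{d^N}$. By Lemma \ref{rho}, $\rho$ divides $d^{N-1}$. So $r_1$ and $\rho$ have the same valuation at each prime dividing $d$, and $\gcd(r_1,d^{k-1})=\rho$.

Thus every multiple of $\rho$ is congruent modulo $d^{k-1}$ to $jr_1$, for one of finitely many large values of $j$. Since $2a'+3b'$ takes every value at least $2$, the integers \eqref{ranks} include all large multiples of $\rho$.
\end{proof}

\begin{cor}\label{explicit}
Statements {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{intro2} hold.
\end{cor}

\begin{proof}
We compute $\rho$. In case (c), Lemma \ref{rho} gives $\rho=1$.

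For the other cases, $\Pic X$ is generated by the hyperplane class. So a class of rank $r$ has the form $r+hy+\eta$, where $h\in\ZZ$ and $\eta$ is supported in codimension at least two. Its image in $K_0(P)$ is
$$rd\,y+\Bigl(hd-r\tbinom d2\Bigr)y^2+\Bigl(r\tbinom d3-h\tbinom d2+\deg\eta\Bigr)y^3+\cdots,$$
where $\deg\eta$ is the degree of the codimension two cycle of $\eta$. The coefficients of $y^2$ and $y^3$ vanish exactly when
$$h=\tfrac12\,r(d-1)\qquad\text{and}\qquad\deg\eta=\tfrac1{12}\,rd(d^2-1).$$
The second number is an integer whenever the first is. A surface has zero-cycles of every degree, which gives (a).

On a threefold the coefficient of $y^4$ can be adjusted by points, which gives the criterion in (b). If $d\leq5$, then $X$ contains a line. If $d$ is prime to $6$, then $12$ divides $d^2-1$, and a multiple of a plane section has the required degree.
\end{proof}

\end{document}
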